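# Accurate and Private Social Recommendations for All Users at Once

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

A social network makes recommendations to all of its users, and one sensitive link can influence a great many of them. Machanavajjhala, Korolova and Das Sarma showed that even a single differentially private recommendation can require $\Omega(\log n)$ common neighbors to be accurate, and asked how this cost accumulates over multiple recommendations. We answer the question for $(\epsilon,\delta)$-differential privacy, up to logarithmic factors.

We give a polynomial-time algorithm that publishes the number $c$ of common neighbors of every pair of nodes with error $\tilde O(\sqrt c)$, whatever the degrees in the graph. Every user whose best candidate has utility $u$ then receives recommendations of accuracy $1-\tilde O(1/\sqrt u)$, and we prove a matching lower bound. We also show that adaptively chosen nonnegative polynomials of constant degree, such as subgraph counts, can be answered with small relative error and an additive error that is polylogarithmic in their number. Similar guarantees hold for weighted paths and personalized PageRank.

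## 1. INTRODUCTION

Social networking sites suggest friends, groups and products by looking at the links around a user. The most familiar rule recommends the person with whom the user has the most friends in common. Weighted path counts and PageRank refine this rule [18]. Such suggestions depend on other people's links, and can reveal them.

Machanavajjhala, Korolova and Das Sarma [20] quantified this tension for one recommendation to one user. They showed that under $\epsilon$-differential privacy, a user in an $n$-node graph needs $\Omega(\log n/\epsilon)$ neighbors before constant accuracy can be guaranteed. Conversely, the exponential mechanism [21] succeeds once the best candidate shares that many neighbors with the user. They left open how the privacy cost grows with multiple recommendations.

Any deployed system faces that question, since it serves everybody and its users can pool what they see. An edge $\{a,b\}$ affects the utilities of every neighbor of $a$ and of $b$. Standard composition therefore calls for noise of order $\sqrt{d_{\max}}$ on each utility, where $d_{\max}$ is the maximum degree. So the number of common neighbors that a user needs was known only to lie between $\log n$ and about $\sqrt n$.

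In this paper we show that polylogarithmically many suffice.

**Our Contributions and Overview.**

- We prove that when many users are served, some user with best utility $u$ must lose $\Omega(\sqrt u)$ of it. A lone user loses only $O(\log n/\epsilon)$. (Section 4)

- We give a polynomial-time algorithm for all utility functions that are constant-degree polynomials in the edges with nonnegative coefficients. It answers $K$ adaptive queries with relative error $\gamma$. The additive error is the largest partial derivative of the query at the actual graph, times a polynomial in $\log(nK/\delta)$, $1/\epsilon$ and $1/\gamma$. (Section 5)

- We estimate all common-neighbor counts $c$ at once with error $O(\epsilon^{-1}\log^7(n/\epsilon\delta))\cdot\sqrt c$. This determines the best accuracy for all users up to the logarithmic factor, and it covers any number of recommendations per user. We derive guarantees for weighted paths and PageRank. (Section 6)

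- We extend the relative-error guarantee to networks that grow over time. (Section 7)

Our algorithms need $\delta>0$, whereas [20] works with $\delta=0$. Its logarithmic barrier persists for $\delta\le 1/n$, as we note in Section 4. Our results are asymptotic, and the logarithmic factors are too large for direct practical use.

## 2. RELATED WORK

De and Chakrabarti [3] study private link prediction when designated connections are protected. Epasto et al. [8] bound the sensitivity of personalized PageRank from a single source. Cohen-Addad et al. [2] release matrices of similarities with guarantees on average squared error. For the error of every common-neighbor count, the best earlier worst-case bound we know is the $\tilde O(\sqrt{d_{\max}})$ of the Gaussian mechanism [6]. Since $c\le d_{\max}$, our bound is never worse by more than logarithmic factors.

For linear queries, private multiplicative weights [13] avoids polynomial dependence on the number of queries, but its error grows with the square root of the size of the data. Ghazi et al. [11] extend that method to joins, with error growing as the square root of the join size. Our closest predecessor is the PREM mechanism of Ghazi et al. [10], which achieves relative error with a polylogarithmic additive term for a fixed family of linear queries. We borrow its idea of repeatedly setting aside a public part of the domain that holds at most a constant fraction of the data. With linear queries, the records that affect a query are public. With our queries they depend on the secret graph, and this is the main difficulty.

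Charging privacy only to the items involved in positive tests is due to Kaplan, Mansour and Stemmer [15] and Cohen and Lyu [1], with roots in Gupta et al. [12]. Our Lemma 1 is a version of that technique. Our multiplicative updates follow Winnow [19]. Fan, Liu and Zou [9] also identify influential edges privately and then recurse, for distances in a graph with public topology. Measuring a polynomial by its partial derivatives is familiar from Kim and Vu [17] and, in privacy, from work on single subgraph counts and joins [16, 5].

## 3. MODEL

### 3.1 Social recommendations

Let $G$ be an undirected graph on a public set $V$ of $n\ge2$ nodes, and let $d_v$ be the degree of $v$. The *candidates* of a target node $r$ are the other nodes not adjacent to it. A utility function scores each candidate. The running example is $c(r,i)$, the number of common neighbors of $r$ and $i$. Following [20], the *accuracy* of a recommendation is its utility divided by the largest utility $u_{\max}$ of a candidate.

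### 3.2 Positive queries

We represent the data by $x\in\{0,1\}^N$ with $N\ge2$, for instance with one bit per pair of nodes. Let $x^e$ be $x$ with bit $e$ flipped. For $T\subseteq[N]$ write $X_T=\prod_{e\in T}X_e$, and let $x_T$ be its value at $x$.

DEFINITION 1. *A positive query is a polynomial $f=\sum_T c_TX_T$ with all $c_T\ge0$. Its derivatives and its local sensitivity parameter are*
$$\partial_Sf=\sum_{T\supseteq S}c_TX_{T\setminus S},\qquad s(f,x)=\max_{S\ne\emptyset}\partial_Sf(x).$$

Note that $|f(x)-f(x^e)|=\partial_{\{e\}}f(x)$. The common-neighbor query $\sum_zX_{rz}X_{iz}$ has degree 2 and $s\le1$. Counts of a fixed subgraph rooted at given nodes are positive queries of constant degree. So are the sizes of joins of a constant number of tables.

### 3.3 Differential privacy

DEFINITION 2. *An algorithm $\mathcal A$ is $(\epsilon,\delta)$-differentially private if, for all $x$, all $e$ and all sets $O$ of outputs,*
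$$\Pr[\mathcal A(x)\in O]\le \exp(\epsilon)\Pr[\mathcal A(x^e)\in O]+\delta .$$

Throughout, $0<\epsilon\le1$ and $0<\delta\le1/2$. We use composition, post-processing and group privacy freely [6]. Running times count operations on real numbers. The notation $\tilde O$ hides powers of $1/\epsilon$ and of logarithms of the parameters.

Our algorithms publish one private table of estimated utilities. Each user removes her own neighbors and ranks the remaining nodes, as in the billboard model [14]. The pooled view of any coalition is then private with respect to every edge between users outside it.

## 4. LOWER BOUNDS

We first recall the barrier of [20], in a form that allows $\delta\le1/n$. Take a star with center $r$ and $k$ leaves, with all other nodes isolated. Some isolated node $v$ is recommended to $r$ with probability at most $1/(n-k-1)$. Joining $v$ to the leaves makes it the only useful candidate, with utility $k$. By group privacy it is now recommended with probability at most $e^{\epsilon k}\big(\frac1{n-k-1}+k\delta\big)$. For constant $\epsilon$ and $k=\lfloor \ln n/(2\epsilon)\rfloor$, this is $o(1)$.

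Serving many users creates a second barrier.

THEOREM 1. *Let $k\ge256$ be a power of two, $n\ge3k+2$, $\epsilon\le1/10$ and $\delta\le1/n$. Suppose an algorithm recommends one candidate to each of $k$ targets, and its joint output is $(\epsilon,\delta)$-private for edges not incident to a target. Then on some graph, some target with common-neighbor utility $u_{\max}\in[k/2,k]$ receives expected utility at most $u_{\max}-\sqrt k/8$.*

The proof uses a Hadamard matrix in the manner of reconstruction attacks [4, 7]. All proofs not given in the text are in the Appendix.

## 5. A GENERAL PRIVACY-PRESERVING ALGORITHM

THEOREM 2. *Fix $d$, let $0<\gamma\le1/2$, and put $\Lambda=\ln\frac{2NK}{\epsilon\gamma\delta}$. There is a polynomial-time $(\epsilon,\delta)$-private algorithm that answers $K$ adaptively chosen positive queries of degree at most $d$. With probability at least $1-\delta$, every query $f$ receives an answer $a$ with*
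$$|a-f(x)|\le\gamma f(x)+\Delta\cdot s(f,x),\qquad \Delta=\Big(\frac{\Lambda}{\epsilon\gamma}\Big)^{O_d(1)}.$$
*For $d=1$ one can take $\Delta=O(\Lambda^4/(\epsilon\gamma))$.*

Monotonicity and low sensitivity alone would not give such a result. In the graphs of Theorem 1, the functions $\max(c(r,i)-k/2,0)$ are monotone and have sensitivity 1. Answering them all with relative error $1/2$ and additive error $o(\sqrt k)$ would contradict that theorem.

### 5.1 Paying only for mistakes

Our algorithms read the data only by tossing coins. Let $\varphi(\theta)=1/(1+e^{-\theta})$. A coin is specified by a function $\psi$, which is determined by the earlier outcomes. It comes up YES with probability $\varphi(\psi(x))$. The *influence* of $e$ on a function $\psi$ is $|\psi(x)-\psi(x^e)|$.

LEMMA 1. *Let $0<\zeta\le1$, and let an algorithm read $x$ only through a bounded number of coins. Suppose that for every $x$ and $e$, with probability at least $1-\delta/2$ on input $x$, the influence of $e$ on every coin is at most $\zeta$ and its squared influences on the YES coins sum to at most $\zeta^2$. Then the sequence of outcomes is $(9\zeta\ln(4/\delta),\delta)$-private.*

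A *comparison* asks whether $g(x)>0$, for a public function $g$. The answer YES is *legal* if $g(x)>-1$, and NO is legal if $g(x)<1$. The coin $\psi=Bg$ answers legally except with probability $e^{-B}$. We call a sequence of comparisons *$\rho$-light* if, for every $e$, each influence on a function $g$ is at most $\rho$ and the squared influences on the YES comparisons sum to at most $\rho^2$.

### 5.2 Reducing the degree

It remains to solve a deterministic problem.

LEMMA 2. *Fix $d$ and let $\gamma,\rho\in(0,1]$. There is a deterministic algorithm that reads $x$ only through comparisons and has the following guarantee as long as their answers are legal. On any sequence of positive queries of degree at most $d$ with $s(f,x)\le1$, its comparisons are $\rho$-light, and it answers each query in time $(N/\gamma\rho)^{O_d(1)}$ with error at most $\gamma f(x)+\Delta_d$. Here*
$$1\le\Delta_d\le\Big(\frac{2\ln 2N}{\gamma\rho}\Big)^{O_d(1)},\qquad \Delta_1=O\Big(\frac{\ln^2(2N/\gamma)}{\gamma\rho}\Big).$$

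We sketch the idea. In each monomial we choose a factor, its *head*, and replace it by a public weight. The resulting query has lower degree, so it can be answered recursively. We compare that answer with the truth and adjust the weights after a mistake.

The privacy spent on a bit is governed by a derivative of the sum of all mistaken queries, and the weight adjustments are parts of these derivatives. They are secret, but they are again positive queries of lower degree, so the recursion estimates them too. A factor that has spent too much is promoted to a higher level, where it serves as a head. A potential argument shows that the weighted number of factors present in the data halves from each level to the next. There are therefore only logarithmically many levels.

## 6. ALGORITHMS FOR SPECIFIC UTILITY FUNCTIONS

### 6.1 Common neighbors

Theorem 2 already gives constant accuracy to every user with polylogarithmic utility. A finer algorithm matches Theorem 1.

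THEOREM 3. *Let $\Lambda=\ln\frac{2n}{\epsilon\delta}$. There is a polynomial-time $(\epsilon,\delta)$-private algorithm that outputs a table $Y$ such that, with probability at least $1-\delta$,*
$$|Y(i,j)-c(i,j)|\le\Gamma\sqrt{c(i,j)}\quad\text{for all } i\ne j,\qquad \Gamma=O(\Lambda^7/\epsilon).$$
*The same holds for $c(i,j)=\sum_zx_{iz}x_{jz}$, where $x$ is any $n\times n$ Boolean table whose cells are the private bits.*

The public weights of Section 5 are too coarse for this bound. Here we keep the weights secret while learning them and publish only an upper bound, a *cap*, for each. At the end we publish one random sample drawn according to the weights. The sample is unbiased, so it contributes only square-root error.

COROLLARY 1. *With probability at least $1-\delta$, the following holds for every user and every $j$. If her $j$-th best candidate has utility $u$, then her $j$-th recommendation has utility at least $u-2\Gamma\sqrt u$.*

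PROOF. The claim is trivial for $u\le4\Gamma^2$. Otherwise $t-\Gamma\sqrt t$ is increasing for $t\ge u$, so at least $j$ candidates have estimates of at least $u-\Gamma\sqrt u$. So does the $j$-th recommendation. If its utility is below $u$, its error is at most $\Gamma\sqrt u$. □

For small constant $\epsilon$ and inverse polynomial $\delta\le1/n$, the optimal worst-case loss for a user with best utility $u$ is thus $\tilde\Theta(\sqrt u)$.

### 6.2 Weighted paths and PageRank

Let $A$ be the adjacency matrix and $P$ the random walk matrix. Counting walks, as is customary for these scores, define
$$\mathrm{score}(r,i)=\sum_{l\ge2}\beta^{l-1}A^l(r,i),\qquad \mathrm{ppr}(r,i)=\alpha\sum_{l\ge0}(1-\alpha)^lP^l(r,i).$$

THEOREM 4. *Let $0<\gamma\le1/2$. There are polynomial-time algorithms, $(\epsilon,\delta)$-private on all graphs, that with probability at least $1-\delta$ achieve the following errors for all targets $r$ and candidates $i$.*

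*(a) If $\beta d_{\max}\le1/2$, the error in $\mathrm{score}(r,i)$ is at most $\gamma\,\mathrm{score}(r,i)+\tilde O(\beta/\gamma)$.*

*(b) If $\alpha\in(0,1)$ is constant and all degrees are at least a public $D\ge1$, the error in $\mathrm{ppr}(r,i)$ is at most $\gamma\,\mathrm{ppr}(r,i)+\tilde O\big(d_i/(\gamma d_rD^2)\big)$.*

In (a), and in (b) for $D$-regular graphs, the additive term is what $\tilde O(1/\gamma)$ common neighbors contribute to the score.

## 7. EXTENSIONS AND FUTURE WORK

### 7.1 Growing networks

Suppose edges arrive over $T$ time steps, each at most once. Use one bit for each edge and arrival time. A common-neighbor count at time $t$ is
$$\sum_z\Big(\sum_{t'\le t}X_{iz,t'}\Big)\Big(\sum_{t'\le t}X_{jz,t'}\Big),$$
a positive query with $s\le1$ on such inputs. The algorithm of Theorem 2 evaluates only variables that have appeared in some query, so it needs no future data. It can therefore refresh the whole table at every step, with relative error $\gamma$ and additive error polynomial in $\log(nT/\delta)$, $1/\epsilon$ and $1/\gamma$.

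### 7.2 Future work

Three questions remain. The first is whether Theorem 3 holds in polynomial time with $\delta=0$. The second is whether the additive term in Theorem 2 can be made $\tilde O(1/\gamma)$ for every degree, as it is for common neighbors. The third is the correct power of $\log n$, which will decide whether these methods can help at the scale of today's networks.

# APPENDIX

Notation introduced within a proof is local to it.

## Proof of Theorem 1

Let $H$ be a $k\times k$ Hadamard matrix with rows $H_r$, and let $\xi\in\{\pm1\}^k$ be uniform. Take $k$ targets, two nodes $v_\pm$, and $2k$ nodes $z_{t,\pm1}$. For each $t$, join target $r$ to $z_{t,H_{rt}}$ and join $v_\pm$ to $z_{t,\pm\xi_t}$. All other nodes are isolated.

For target $r$, the node $v_\pm$ has utility $(k\pm\langle H_r,\xi\rangle)/2$. Other targets have utility $k/2$, and the remaining candidates have utility 0. Put $y_r=\pm1$ if $v_\pm$ is recommended to $r$, and $y_r=0$ otherwise. The loss of $r$ is at least
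$$\tfrac12\big(|\langle H_r,\xi\rangle|-y_r\langle H_r,\xi\rangle\big).$$

Fix $t$ and let $\mathbb E_\pm$ denote expectation given $\xi_t=\pm1$. Flipping $\xi_t$ changes four protected edges. For any function $g(y)\in[0,k]$, group privacy gives
$$\mathbb E_+g\le e^{0.4}\,\mathbb E_-g+6\delta k\le\tfrac32\mathbb E_-g+2.$$
Hence $\mathbb E_+g-\mathbb E_-g\le\frac15(\mathbb E_++\mathbb E_-)g+2$, and likewise with the signs exchanged. Applying these bounds to the positive and negative parts of $(H^\top y)_t$ yields
$$\mathbb E[\xi_t(H^\top y)_t]\le\tfrac15\mathbb E|(H^\top y)_t|+2 .$$
Since $\|H^\top y\|_1\le\sqrt k\,\|H^\top y\|_2\le k^{3/2}$, we obtain $\mathbb E\sum_ry_r\langle H_r,\xi\rangle\le k^{3/2}/5+2k$.

The variable $Z=\langle H_r,\xi\rangle$ has $\mathbb E|Z|\ge(\mathbb EZ^2)^{3/2}/(\mathbb EZ^4)^{1/2}\ge\sqrt{k/3}$. The expected loss, averaged over targets, is therefore at least $\frac12(\sqrt{k/3}-\sqrt k/5-2)$. For $k\ge256$ this is at least $\sqrt k/8$. □

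## Proof of Lemma 1

Run the algorithm on $x$. Let $Y_t$ indicate that coin $t$ is YES, let $p_t$ be its conditional probability, and let $a_t=\psi_t(x^e)-\psi_t(x)$. If $|a_t|\le1$, this coin's contribution to the log-likelihood ratio of $x$ against $x^e$ is
$$-a_tY_t+\ln\big(1+p_t(e^{a_t}-1)\big)\le a_t(p_t-Y_t)+p_ta_t^2.$$
Let $z_t$ be $a_t/\zeta$ clipped to $[-1,1]$. Conditionally on the past,
$$\mathbb E\,e^{z_t(p_t-Y_t)}\le e^{p_tz_t^2},\qquad \mathbb E\,e^{-z_t^2Y_t}\le e^{-p_tz_t^2/2}.$$
Put $V=\sum_tp_tz_t^2$ and $\ell=\ln(4/\delta)$. Apply Markov's inequality to the two resulting supermartingales. Except with probability $\delta/2$,
$$\sum_tz_t(p_t-Y_t)\le V+\ell,\qquad V\le2\sum_tz_t^2Y_t+2\ell.$$
On the event in the hypothesis, nothing is clipped and $\sum_tz_t^2Y_t\le1$. So with probability at least $1-\delta$, the log-likelihood ratio is at most $\zeta(2V+\ell)\le\zeta(4+5\ell)\le9\zeta\ell$. This implies the claimed privacy. □

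## Proof of Lemma 2

We use induction on $d$. For $d=0$, return the constant and take $\Delta_0=1$. For $d\ge1$ put
$$\kappa=\gamma/100,\qquad M=N^d,\qquad R=2^{d+1}\ln(2M)/\kappa .$$
Run one *inner* algorithm for degree $d-1$, with relative error $\kappa/(8R)$ and lightness $\rho/2$. Let $\Delta'$ be its additive error, and set
$$Q=8R\Delta'/\kappa,\qquad w_r=Q^{d-r}/\kappa,\qquad b_r=12w_1Q^{d-1-r},$$
$$J=\lfloor\log_2(Mw_1)\rfloor+2,\qquad \tau=b_0+\sqrt{8JRw_1}/\rho .$$
Let $\mathrm{Est}(h,b)$ be $b$ times the inner algorithm's answer to $h/b$. A call is *valid* if $h$ is positive, has degree at most $d-1$, and satisfies $s(h,x)\le b$. As long as all calls are valid,
$$|\mathrm{Est}(h,b)-h(x)|\le\frac{\kappa}{8R}\big(h(x)+Qb\big).\tag{1}$$

**State.** A *factor* is a nonempty $S\subseteq[N]$ with $|S|\le d$. There are at most $M$ factors. Write $w_S=w_{|S|}$. Every factor has a public level, initially 0.

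For each level $j$ and factor $S$ we keep public positive polynomials $H^+_{j,S}$ and $H^-_{j,S}$ in the variables outside $S$, initially zero. Define
$$F_j=\sum_SX_S\,(H^+_{j,S}+H^-_{j,S}),\qquad \mu_{j,S}=\frac1{2M}\exp\frac{H^+_{j,S}(x)-H^-_{j,S}(x)}{w_S}.$$

An *update* at level $j$, with sign $\sigma$ and polynomials $(P'_S)$ indexed by the factors of level $j$, adds each $P'_S$ to $H^\sigma_{j,S}$. It then promotes to level $j+1$ every factor $S$ of level at most $j$ with
$$\mathrm{Est}(\partial_SF_j,\,4Rw_{|S|+1})\ge2Rw_S.$$

**Answering $f=\sum_Tc_TX_T$.**

1. For each $T\ne\emptyset$, choose as its head a factor $S\subseteq T$ of highest level. Let $P_S$ be the sum of $c_TX_{T\setminus S}$ over all $T$ with head $S$.

2. Do the following for each occupied level $j$, with sums ranging over the factors of level $j$. Compute $\tilde\mu_{j,S}$ from the formula for $\mu_{j,S}$, using $\mathrm{Est}(H^\pm_{j,S},4Rw_{|S|+1})$ in place of $H^\pm_{j,S}(x)$. Then, for $r=d-1,\dots,0$ and each $A\subseteq[N]$ of size $r$, put
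$$h=\sum_SX_S\,\partial_AP_S,\qquad g=\sum_S\tilde\mu_{j,S}\,\partial_AP_S,\qquad \hat g=\mathrm{Est}(g,b_{r+1}).$$
   - If $r\ge1$ and $\hat g>b_r/2$, update with sign $-1$ and polynomials $(\partial_AP_S)$, and return to step 1.
   - If $r=0$, ask for each $\sigma=\pm1$ whether $\sigma\big(h(x)-(1+8\sigma\kappa)\hat g\big)/\tau-4>0$. On YES, update with sign $\sigma$ and polynomials $(P_S)$, and return to step 1.

3. Output $c_\emptyset$ plus the sum, over levels, of the values $\hat g$ obtained for $r=0$.

Each $h$ is coefficientwise at most $\partial_Af$. Hence $s(h,x)\le1$ and $\partial_AP_S(x)\le\partial_Sh(x)\le1$. If $r\ge1$, then also $h(x)\le1$.

CLAIM 1. *At all times $\partial_SF_j(x)\le4Rw_S$, and all calls are valid. The estimates of $\partial_SF_j$ and $H^\pm_{j,S}$ have error at most $\kappa w_S$.*

PROOF. We use induction over time, and also maintain that between updates $\partial_SF_j(x)\le3Rw_S$ whenever $S$ has level at most $j$.

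An update at level $j$ adds $h$ to $F_j$. By the choice of heads, no monomial of $h$ contains a factor of level above $j$. So $\partial_SF_j(x)$ changes only if $S$ has level at most $j$, and then by at most 1. This preserves the bound $4Rw_S$.

Applied to supersets of $S$, this bound gives $s(\partial_SF_j,x)\le4Rw_{|S|+1}$. The polynomials $H^\pm_{j,S}$ are coefficientwise at most $\partial_SF_j$. These calls are therefore valid, and (1) bounds their error by $\kappa w_S$. A factor that is tested and not promoted has $\partial_SF_j(x)\le3Rw_S$, as required.

For a valid call on $g$, (1) gives $|\hat g-g(x)|\le\kappa(g(x)+b_r)$. So $\hat g\le b_r/2$ implies $g(x)\le b_r$. Every nonzero derivative of $g$ is the polynomial $g$ of a larger set $A$, which has already passed this test. Hence $s(g,x)\le b_{r+1}$. □

Write $u=h(x)$ and $v=\sum_S\mu_{j,S}\,\partial_AP_S(x)$.

CLAIM 2. *Every update satisfies $\sigma(u-v)\ge\kappa(u+v)+w_1$.*

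PROOF. By Claim 1, $\tilde\mu_{j,S}$ is within a factor $e^{2\kappa}$ of $\mu_{j,S}$. Therefore $|\hat g-v|\le4\kappa v+\kappa b_r$.

If $r\ge1$, an update implies $v\ge b_r/3\ge4w_1$, while $u\le1$. If $r=0$, recall that $\tau\ge b_0\ge12w_1$. A legal YES with $\sigma=1$ gives
$$u>(1+8\kappa)\hat g+3\tau\ge(1+3\kappa)v+2\tau.$$
A legal YES with $\sigma=-1$ gives
$$u<(1-8\kappa)\hat g-3\tau\le(1-4\kappa)v-2\tau.$$
The claim follows in each case. □

Fix any moment. Let $U_j$ be the set of factors that have had level $j$ so far, and let $W_j=\sum_{S\in U_j}w_Sx_S$. Let $m_j$ be the number of updates at level $j$.

CLAIM 3. *$W_{j+1}\le W_j/2$ and $m_j\le\frac12+W_j\ln(2M)/w_1$.*

PROOF. Consider the potential
$$\Phi=\sum_{S\in U_j}w_S\big(\mu_{j,S}-x_S-x_S\ln\mu_{j,S}\big)\ge0 .$$
Initially $\Phi\le w_1/2+W_j\ln(2M)$. An update multiplies $\mu_{j,S}$ by $e^{\sigma t}$, where $t=\partial_AP_S(x)/w_S\in[0,\kappa]$. Since $e^{\sigma t}-1\le\sigma t+\kappa t$, it changes $\Phi$ by at most $\sigma(v-u)+\kappa v$. By Claim 2 this is at most $-\kappa u-w_1$.

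The values $u$ sum to $F_j(x)$, so
$$\kappa F_j(x)+m_jw_1\le w_1/2+W_j\ln(2M).$$
This bounds $m_j$. It also gives $\kappa F_j(x)\le W_j\ln(2M)$, because $F_j=0$ when $m_j=0$.

Every $S\in U_{j+1}$ has $\partial_SF_j(x)\ge Rw_S$, by Claim 1. Each monomial contains fewer than $2^d$ factors. Hence
$$W_{j+1}\le\frac1R\sum_Sx_S\,\partial_SF_j(x)\le\frac{2^d}RF_j(x)\le\frac{W_j}2.\qquad\square$$

We have $W_0\le Mw_1$, and a nonzero $W_j$ is at least 1. So $W_{J-1}=0$ and $m_{J-1}=0$. Only the levels $0,\dots,J-1$ occur, and there are at most $J(1+M\ln 2M)$ updates in total. This gives the running time.

When both comparisons at a level are answered NO, we have $(1-8\kappa)\hat g-5\tau<u<(1+8\kappa)\hat g+5\tau$. Thus $|\hat g-u|\le10\kappa u+6\tau$. Summing over levels proves the accuracy bound with $\Delta_d=6J\tau$.

The stated size of $\Delta_d$ follows by induction. For $d=1$ we have $w_1=1/\kappa$ and $b_0=12/\kappa$, which gives the bound on $\Delta_1$.

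Finally, bit $e$ has influence $\partial_{\{e\}}h(x)/\tau\le1/\tau\le\rho$ on a comparison in step 2. Every YES adds $h$ to some $F_j$. By Claim 1, the squared influences on these comparisons sum to at most $4JRw_1/\tau^2\le\rho^2/2$. The inner algorithm adds at most $\rho^2/4$. □

## Proof of Theorem 2

We first remove the promise $s(f,x)\le1$. We compute numbers $t_r\ge\max_{|S|\ge r}\partial_Sf(x)$ for $r=d,\dots,1$, starting from $t_{d+1}=0$.

For each $S$ of size $r$, submit $\partial_Sf/t_{r+1}$ to the algorithm of Lemma 2, and multiply the answer by $t_{r+1}$ to obtain $a_S$. If $t_{r+1}=0$, the polynomial is constant and we simply read it off. Put
$$t_r=2\max(0,\max_Sa_S)+2\Delta_dt_{r+1}.$$
Since $\gamma\le1/2$, this is an upper bound of the required kind, and $t_r\le3s(f,x)+4\Delta_dt_{r+1}$. Hence $t_1\le3(5\Delta_d)^{d-1}s(f,x)$. Answering $f$ in the same way at scale $t_1$ gives error at most $\gamma f(x)+\Delta_dt_1$.

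Now take $\rho=\epsilon/(C\Lambda^2)$. A legal run makes at most $T=K(N/\gamma\rho)^{O_d(1)}$ comparisons, and we halt any run that exceeds the time bound of a legal one. Answer the comparisons by coins with $B=\ln(2T/\delta)=O_d(\Lambda+\ln C)$. With probability at least $1-\delta/2$, all answers are legal.

After fixing the analyst's randomness, Lemma 1 applies with $\zeta=B\rho$. For a large enough constant $C$ it gives $(\epsilon,\delta)$-privacy. □

## Proof of Theorem 3

We prove the statement for tables. An edge occupies two cells of the adjacency matrix, so the statement for graphs follows by running the algorithm with $(\epsilon/2,\delta/4)$.

A *wedge* of the pair $q=\{i,j\}$ is a pair of cells $\{(i,z),(j,z)\}$. Each wedge belongs to one pair, and each pair has one wedge in each column $z$.

Let $N=n^2$, $H=\lceil\log_2N\rceil$ and $\rho=\epsilon/(C_1\Lambda^3)$. For a scale $k$ put
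$$E=\frac{C_2\Lambda^2\sqrt k}{\rho},\qquad \eta=\frac1{2E},\qquad \tau=\frac{192H}\eta,\qquad L=768Hk,$$
where $C_1,C_2$ are large constants. The quantity $\Gamma_0=5(H+1)\tau/\sqrt k=O(\Lambda^7/\epsilon)$ does not depend on $k$. We use only scales with $64\Gamma_0^2\le k\le n$, so that $\sqrt k\le E\le\tau\le k/40$.

**Reduction to one scale.** Below we estimate, within $\Gamma_0\sqrt k\le k/8$, the counts of any public set of pairs whose counts are at most $k$. Apply this for $k=n,n/2,\dots$ as long as $k\ge64\Gamma_0^2$, starting with all pairs.

A pair whose estimate exceeds $3k/8$ keeps that estimate. Its count $c$ is at least $k/4$, so its error is at most $2\Gamma_0\sqrt c$. The other pairs have $c\le k/2$ and pass to the next scale. Pairs left at the end receive 0. They have $c<64\Gamma_0^2$, so their error is $c\le8\Gamma_0\sqrt c$. We may thus take $\Gamma=8\Gamma_0$.

**One phase.** A scale consists of $H+1$ phases. A phase starts with a public set $U$ of cells and a public set of *active* wedges. Each active wedge is ordered as $(h,t)$, with head $h\in U$ and tail $t$. In the first phase $U$ contains all cells, and all wedges of the given pairs are active.

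During the phase, a wedge may stop being active by being *recorded* with a sign $\sigma$, or by being *deferred*. Each $h\in U$ has a public cap $a_h$, initially $2^{-H}$. We define:

- $\theta_h(x)=\eta\sum\sigma x_t$, summed over the wedges $(h,t)$ recorded since $a_h$ last changed.
- The secret weight $\mu_h(x)=a_h\varphi(\theta_h(x))$.
- The *load* $\ell_e(x)=\sum x_{e'}$, summed over all recorded wedges $\{e,e'\}$.
- The public *cap load* $\lambda_t$, the sum over recorded wedges $(h,t)$ of the value of $a_h$ at the time of recording.
- $u_q=\sum x_hx_t$ and $v_q=\sum\mu_h(x)x_t$, summed over the active wedges of $q$.

The phase uses its own copy of Lemma 2 with $d=1$, $\gamma=k^{-1/2}$ and lightness $\rho$. We call it the *linear estimator*. It answers queries with coefficients in $\{0,1\}$ and value at most $4k$ within error $E$.

Sweep over the pairs $q$ that have active wedges and over $\sigma=\pm1$, asking whether $\sigma(u_q-v_q)/\tau-2>0$. On YES, do the following and restart the sweep.

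1. Estimate $u_q$ by binary search on $[0,k]$, using $H$ comparisons of the form $(u_q-y)/\tau>0$.
2. Record all active wedges of $q$ with sign $\sigma$.
3. Use the linear estimator on every $\ell_e$, and on the positive and negative sums that make up every $\theta_h/\eta$.
4. For each $h$ with $a_h<1$ whose estimated $\theta_h$ is at least 4, double $a_h$. This resets $\theta_h$ to 0.
5. *Freeze* every cell $e$ whose estimated load is at least $2k$ or whose cap load is at least $L$. Defer every active wedge that contains a frozen cell.

When a whole sweep returns NO, toss independent coins $I_h\in\{0,1\}$ with means $\mu_h(x)$, for $h\in U$. For each pair that still has active wedges, estimate $u_q$ by giving the linear estimator the query $\sum I_hX_t$, summed over those wedges.

The next phase takes the frozen cells as $U$ and the deferred wedges as active, each with a frozen cell as its head. The estimate for a pair is the sum of its estimates over the phases.

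In the following claims we assume that all comparisons are answered legally.

CLAIM 4. *Always $\ell_e\le4k$ and $\lambda_e\le L+1$. A frozen cell has $\ell_e\ge k$ or $\lambda_e\ge L$. If $a_h<1$ then $\theta_h\le6$, and $a_h$ is doubled only when $\theta_h\ge3$.*

PROOF. While the loads are at most $4k$, they are estimated within $E\le k$, and each $\theta_h$ is estimated within $2\eta E=1$. So after step 5, an unfrozen cell has $\ell_e\le3k$ and $\lambda_e<L$, and a head with $a_h<1$ has $\theta_h\le5$. Step 2 increases each of these quantities by at most 1, and it does not touch frozen cells. The remaining assertions follow from the thresholds in steps 4 and 5. □

CLAIM 5. *Let $m=\sum_{h\in U}x_h$. At most $m/2$ frozen cells $e$ have $x_e=1$.*

PROOF. Let $\nu$ be the number of pairs recorded in the phase, and let $Z$ be the final value of $\sum_ha_h$. Consider
$$\Psi=\sum_{h\in U}\Big(a_h\ln(1+e^{\theta_h})-x_h\theta_h\Big).$$
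Initially $\Psi\le1$. A term with $a_h=1$ is nonnegative, and any other term is at least $-6x_h$. So $\Psi\ge-6m$ always.

Doubling $a_h$ changes $\Psi$ by at most $2a_h\ln2-3a_h+6x_h\le-a_h+6x_h$. Each cap doubles at most $H$ times, and the caps initially sum to at most 1. All doublings together therefore contribute at most $-(Z-1)+6Hm$.

The function $\ln(1+e^\theta)$ has derivative $\varphi$ and second derivative at most $1/4$. So recording a pair $q$ changes $\Psi$ by at most
$$-\eta\sigma(u_q-v_q)+\frac{\eta^2}8\sum_{(h,t)}a_hx_t,$$
where the sum is over the wedges being recorded. The first term is at most $-\eta\tau$. Over the whole phase the second terms sum to at most $\frac{\eta^2}8\cdot4kZ\le Z/2$, by the bound on loads.

Combining these estimates,
$$\eta\tau\nu+Z/2\le2+6(H+1)m\le12H(m+1).$$
Hence $\nu\le(m+1)/16$ and $Z\le24H(m+1)$. Each recorded pair had $u_q\le k$, so at the end of the phase
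$$\sum_ex_e\ell_e\le2k\nu\le k\,\frac{m+1}8,\qquad \sum_tx_t\lambda_t\le\sum_ha_h\ell_h\le4kZ\le L\,\frac{m+1}8.$$
By Claim 4, the number of frozen cells with $x_e=1$ is at most $\lfloor(m+1)/4\rfloor\le m/2$. □

**Accuracy.** By Claim 5, every wedge still deferred after $H+1$ phases contains a zero cell and contributes nothing to its count.

Within a phase, a pair is estimated at most once. Binary search has error at most $\tau+1$. A pair estimated at the end has $|u_q-v_q|<3\tau$, and so $v_q\le2k$. Its sum $\sum I_hx_t$ consists of independent Bernoulli variables with total mean $v_q$. By Bernstein's inequality, the sum is within $\tau$ of $v_q$ except with probability $2e^{-\tau^2/(5k)}$. The linear estimator then adds at most $E\le\tau$.

Each phase thus contributes error at most $5\tau$, for a total of $\Gamma_0\sqrt k$.

**Privacy.** The caps, the signs and the status of every cell and wedge are determined by coin outcomes. So is the output. It therefore suffices to bound the influences of a fixed cell $e$.

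CLAIM 6. *The influence of $e$ on any $u_q-v_q$ is at most 1. Over the sweep comparisons of a phase that are answered YES, the squares of these influences sum to at most $3L$.*

PROOF. The function $\theta_h$ depends only on cells in the column of $h$. So only the term $(x_h-\mu_h(x))x_t$ of the active wedge of $q$ in the column of $e$ can change. That wedge has not been recorded, so $\theta_h$ depends on neither $x_h$ nor $x_t$.

If $e=h$, the influence is $x_t$. If $e=t$, it is $|x_h-\mu_h|\le1$, whose square is at most $x_h+a_h$. A YES causes the wedge to be recorded, so these two cases contribute at most $\ell_e+\lambda_e$ in total.

Otherwise the influence is zero unless $(h,e)$ has been recorded since $a_h$ last changed. In that case it is at most $\eta a_hx_t$, because a wedge is recorded only once. Moreover, $a_h$ still has the value that was added to $\lambda_e$. For a fixed recorded wedge $(h,e)$, at most $\ell_h\le4k$ later YES answers involve a wedge $(h,t)$ with $x_t=1$. This case therefore contributes at most $4k\eta^2\lambda_e\le\lambda_e$.

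The total is at most $4k+2(L+1)\le3L$. □

After division by $\tau$, the sweep comparisons contribute squared influence at most $3L/\tau^2$. The binary searches contribute at most $H\ell_e/\tau^2\le L/\tau^2$.

The coin $I_h$ has log-odds $\theta_h+\ln a_h-\ln(1+(1-a_h)e^{\theta_h})$, which is 1-Lipschitz in $\theta_h$. So the influence of $e$ on it is at most $\eta$, and is zero unless $(h,e)$ was recorded since $a_h$ last changed. The expected number of such $h$ with $I_h=1$ is at most $\lambda_e\le L+1$. By a Chernoff bound, this number is at most $3L$ except with probability $e^{-L/3}$.

These three sources total at most $7L\eta^2\le\rho^2$, and each single influence is at most $\eta\le\rho$. The linear estimator adds at most $\rho^2$. There are at most $(H+1)^2$ phases over all scales.

As in Theorem 2, halt any run that exceeds the polynomial time bound of a legal run, and answer comparisons by coins with $B=O(\Lambda+\ln C_1)$. Take a union bound over comparisons, phases, pairs and cells. With probability at least $1-\delta/2$, all answers are legal and all the concentration bounds above hold.

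Lemma 1 now applies with $\zeta=2(H+1)B\rho$. For $C_1$ large enough, $9\zeta\ln(4/\delta)\le\epsilon$. □

## Proof of Theorem 4

Divide $\epsilon$ and $\delta$ equally among the constantly many mechanisms and failure events below. For public node weights $\omega_v\ge0$, define $M_1=A$ and $M_{l+1}=M_l\,\mathrm{diag}(\omega)\,A$.

CLAIM 7. *Let $b>0$ and $L$ be public. Suppose there are numbers $\pi_v\ge1$, possibly secret, with $\omega_v\pi_v\le b$ for all $v$ and $\sum_{v\sim i}\omega_v\pi_v\le\pi_i$ for all $i$. Then we can privately estimate all entries $M_l(r,i)$, for $2\le l\le L$, within $\gamma M_l(r,i)+\tilde O(L^2/\gamma)\,b\pi_i$.*

PROOF. By induction, $M_l(r,i)\le\pi_i$. Let $\gamma_0=\gamma/(2L)$. We use Theorem 2 with $d=1$ and relative error $\gamma_0$.

The diagonal entries of $M_2$ are linear queries with coefficients at most $b$. For the other entries, keep each column $z$ of $A$ independently with probability $\omega_z/b$, apply Theorem 3 to the resulting table, and multiply by $b$. By Bernstein's inequality, an entry of value $bc$ has error $b\cdot\tilde O(\sqrt c+1)$. So we obtain $Y_2$ with $|Y_2-M_2|\le\gamma_0M_2+\Delta b$ entrywise. Here we take $\Delta=\tilde O(1/\gamma_0)$ to be at least the additive factor of Theorem 2.

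Given $Y_l$, obtain $Y_{l+1}(r,i)$ by asking the linear query $\sum_vp_vX_{vi}$, where $p_v$ is $\omega_vY_l(r,v)$ clipped to $[0,b]$. Clipping cannot increase the error, since $\omega_vM_l(r,v)\in[0,b]$.

Suppose $Y_l(r,v)$ has error at most $\gamma_lM_l(r,v)+\Delta_lb\pi_v$ for all $v$. Then the value of the query is within $\gamma_lM_{l+1}(r,i)+\Delta_lb\pi_i$ of $M_{l+1}(r,i)$. We may therefore take
$$1+\gamma_{l+1}=(1+\gamma_0)(1+\gamma_l),\qquad \Delta_{l+1}=(1+\gamma_0)\Delta_l+\Delta.$$
For $l\le L$ this gives $\gamma_l\le\gamma$ and $\Delta_l\le2L\Delta$. Privacy does not use the assumption on $\pi$. □

For (a), take $\omega_v=b=\beta$ and $\pi_v=1$. Then $\mathrm{score}=\sum_{l\ge2}M_l$. The entries of $M_l$ are at most $(\beta d_{\max})^{l-1}\le\beta n2^{2-l}$. So the terms beyond $L=\lceil\log_2n\rceil+2$ sum to at most $\beta$, and Claim 7 applies to the rest.

For (b), use the Laplace mechanism with an upward shift to release $\hat d_v\in[d_v,d_v+\tilde O(1)]$ for all $v$. Take
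$$\omega_v=1/\max(D,\hat d_v),\qquad \pi_v=d_v/D,\qquad b=1/D,\qquad L=\lceil\alpha^{-1}\ln n\rceil+2.$$
Output $\alpha\sum_{l=2}^L(1-\alpha)^l\omega_rY_l(r,i)$. The terms of $\mathrm{ppr}(r,i)$ with $l\le1$ vanish because $i$ is a candidate.

With the exact weights $1/d_v$ we would have $\omega_rM_l(r,i)=P^l(r,i)$. This shows that $P^l(r,i)\le d_i/(d_rD)$. Each actual weight is between $1-\tilde O(1/D)$ and 1 times the exact one. So $\omega_rM_l(r,i)$ is at most $P^l(r,i)$ and differs from it by $\tilde O(l\,d_i/(d_rD^2))$.

The terms beyond $L$ contribute at most $d_i/(nd_rD)\le d_i/(d_rD^2)$. Claim 7 bounds the remaining error by $\gamma\,\mathrm{ppr}(r,i)+\tilde O\big(d_i/(\gamma d_rD^2)\big)$. □
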